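\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
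\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{covol}}

\begin{document}

\title[Badly approximable vectors and games in high dimension]{Weighted badly approximable vectors and games: constants independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the $\beta$-hyperplane absolute game on $\RR^d$, Alice can force
$\liminf_{q}\max_i q^{r_i}\|qx_i-\theta_i\|\ge\beta^C$ for every weight $\rr$ and every shift $\bt$, where $C$ is an absolute constant. Apart from the value of $C$, this is best possible. We also show that for fixed $\epsilon<1/2$ and large $d$, exponentially many sets $\Bad_\epsilon(\rr)$ always have a common point. The constant $1/2$ is sharp.
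\end{abstract}

\subjclass[2020]{11J13, 11J20, 11J83, 11H06}
\keywords{Badly approximable vectors, hyperplane absolute game, stable lattices.}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$. A \emph{weight} is an element of
$$\cR_d=\Big\{\rr=(r_1,\dots,r_d): r_i\ge0,\ \sum_i r_i=1\Big\}.$$
Write $\|\cdot\|$ for the distance to $\ZZ$. For a weight $\rr$ and $\epsilon>0$, let
$$\Bad_\epsilon(\rr)=\Big\{\bx\in\RR^d:\inf_{q\in\NN}\max_i q^{r_i}\|qx_i\|\ge\epsilon\Big\},\qquad \Bad(\rr)=\bigcup_{\epsilon>0}\Bad_\epsilon(\rr).$$
The elements of $\Bad(\rr)$ are the \emph{$\rr$-badly approximable vectors}.

Schmidt conjectured that these sets intersect for different weights. This was proved in the plane by Badziahin, Pollington and Velani \cite{BPV}, and in all dimensions by Beresnevich \cite{Be}. Kleinbock \cite{Kl} asked for more, namely whether $\Bad(\rr)$ is winning for Schmidt's game \cite{Sc}. An \cite{An} showed that it is when $d=2$. The stronger property of being \emph{hyperplane absolute winning} (HAW) was established for equal weights in \cite{BFKRW} and for $d=2$ in \cite{NS}. The first result for unequal weights in higher dimension is due to Guan and Yu.

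\begin{theorem}[\cite{GY}]\label{T:GY}
If $d\ge2$ and at least $d-1$ coordinates of $\rr\in\cR_d$ are equal to $\max_i r_i$, then $\Bad(\rr)$ is HAW.
\end{theorem}

Beresnevich, Nesharim and Yang then removed the condition on the weight.

\begin{theorem}[\cite{BNY}]\label{T:BNY}
The set $\Bad(\rr)$ is HAW for every $\rr\in\cR_d$.
\end{theorem}

Datta and Shao extended this to inhomogeneous approximation \cite{DS1} and to analytic manifolds \cite{DS2}. Wu extended it to matrices \cite{Wu1} and to bounded orbits on homogeneous spaces \cite{Wu2}.

Theorems \ref{T:GY} and \ref{T:BNY} say that Alice, the player aiming at the target set, reaches $\Bad_\epsilon(\rr)$ for some $\epsilon>0$. We ask how large she can make $\epsilon$. The proof in \cite{GY} gives $\epsilon=\frac18d^{-2}\rho_0R^{-18d^2}$, where $\rho_0\le1$ is the radius of the first ball and $R>2$ depends on the parameters of the game. The proofs in \cite{BNY,Wu1} use quantitative non-divergence, and their constants depend on both $d$ and $\rr$. Even for equal weights, the classical simplex lemma gives a constant that tends to zero as $d$ grows.

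We prove that the constant need not depend on $d$ or on $\rr$. A small first ball around a rational point forces a few very good approximations, so we consider, for $\bt\in\RR^d$, the set
$$\Bad^\infty_\epsilon(\rr,\bt)=\Big\{\bx\in\RR^d:\liminf_{q\to\infty}\max_i q^{r_i}\|qx_i-\theta_i\|\ge\epsilon\Big\}.$$
Note that $\Bad^\infty_\epsilon(\rr,\bzero)\subset\Bad(\rr)$. The hyperplane absolute game has a parameter $\beta\in(0,1/3)$, and HAW means $\beta$-HAW for every $\beta$; see Section \ref{S:games}.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. For all $d\ge1$, $\rr\in\cR_d$, $\bt\in\RR^d$ and $\beta\in(0,1/3)$, the set $\Bad^\infty_\epsilon(\rr,\bt)$ with $\epsilon=\beta^C$ is $\beta$-HAW.
\end{theorem}

This contains Theorems \ref{T:GY} and \ref{T:BNY}, and it is optimal up to the value of $C$. Indeed, by Minkowski's theorem $\Bad^\infty_\epsilon(\rr,\bzero)$ is empty for $\epsilon>1$, whatever $d$ and $\rr$ are. Moreover, $\epsilon=O(\beta)$ is necessary already for $d=1$ (Remark \ref{R:beta}).

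We deduce Theorem \ref{T:main} from a sharper statement about the Euclidean error
$$\psi(\bx,\bt,q)=\Big(\sum_{i=1}^d q^{2r_i}\|qx_i-\theta_i\|^2\Big)^{1/2}.$$

\begin{theorem}\label{T:euclid}
Let $\rr\in\cR_d$, and let the $\beta$-hyperplane absolute game start with a ball of radius $\rho_0$.
\begin{enumerate}
\item Alice can force $\inf_{q\in\NN}\psi(\bx,\bzero,q)\ge\beta^{469}\min\{\rho_0,1\}$.
\item If all $r_i$ are positive and $\bt\in\RR^d$, she can force $\liminf_{q\to\infty}\psi(\bx,\bt,q)\ge\beta^C\sqrt d$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

For $\rho_0\le1$, part (1) is also optimal up to the power of $\beta$, because $\psi(\bx,\bzero,1)\le\rho_0$ on a ball centered at the origin. It places the outcome in $\Bad_\epsilon(\rr)$ with $\epsilon=\beta^{469}\rho_0/\sqrt d$. We do not know whether the factor $\sqrt d$ can be removed from this last bound, and we have not tried to find the best exponents.

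\begin{corollary}\label{C:main}
Let $\cS\subset\cR_d$ consist of $N$ weights, and put $Z_\epsilon=\bigcap_{\rr\in\cS}\Bad^\infty_\epsilon(\rr,\bzero)$.
\begin{enumerate}
\item If $\beta\in(0,1/3)$ and $\epsilon=\beta^{CN}$, then $Z_\epsilon$ is $\beta$-HAW.
\item If $\alpha,\beta\in(0,1)$ and $1-2\alpha+\alpha\beta>0$, then $Z_\epsilon$ is $(\alpha,\beta)$-winning for some $\epsilon>0$ depending only on $\alpha$, $\beta$ and $N$.
\end{enumerate}
\end{corollary}

If one asks only for a large intersection, then $N$ may grow exponentially with $d$, and the best constant can be found asymptotically.

\begin{theorem}\label{T:half}
Let $\cS\subset\cR_d$ consist of $N$ weights, let $0<\epsilon<1/2$, and put $\eta=20000\,dN(2\epsilon)^d$. If $240\,d^2\eta\log(1/\epsilon)\le1$, then
$$\dim_H\bigcap_{\rr\in\cS}\Bad_\epsilon(\rr)\ge d-2\eta.$$
\end{theorem}

Thus, as $d\to\infty$, any $e^{o(d)}$ weights have a common badly approximable vector with constant $1/2-o(1)$. Taking $q=1$ shows that $\Bad_\epsilon(\rr)$ is empty for $\epsilon>1/2$.

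\smallskip
\noindent{\it Relation with homogeneous dynamics.}
By the correspondence of Dani and Kleinbock \cite{Kl}, $\bx\in\Bad(\rr)$ exactly when the unimodular lattices
$$\big\{\big(e^{-t}q,\ e^{r_1t}(qx_1-p_1),\dots,e^{r_dt}(qx_d-p_d)\big):(q,\bp)\in\ZZ^{d+1}\big\},\qquad t\ge0,$$
stay in a compact set. Lemma \ref{L:sparse} below describes a compact set that Alice can impose. For $\rho_0\le1$, she can ensure that every subgroup of rank $k$ of each of these lattices has covolume at least $(\beta^{468}\rho_0)^k$.

\smallskip
\noindent{\it Organization of the paper.}
Section \ref{S:games} recalls the games and reduces Theorems \ref{T:main} and \ref{T:euclid} to three lemmas. The first controls the covolumes of all subgroups. The second turns this control into a bound on the number of dangerous rational points; it rests on work of Regev and Stephens-Davidowitz \cite{RS} and of Klartag and Lehec \cite{KL}. The third removes these points by concentration of measure.

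In Section \ref{S:attach} we attach a hyperplane to each ball and each choice of scales. Finding hyperplanes by geometry of numbers in the dual lattice is an idea from \cite{BPV,An,GY}. Using a single dual vector loses a power of $d$, so we use whole subgroups, in the spirit of the canonical filtration of a lattice \cite{Gr}. Section \ref{S:key} analyzes Alice's strategy. As in \cite{BNY,Wu1}, auxiliary diagonal trajectories are controlled along with the given one, but no measure or non-divergence estimate is needed. Section \ref{S:lemmas} proves the three lemmas, and Section \ref{S:half} proves Theorem \ref{T:half}.

\section{Games}\label{S:games}

Balls are closed and Euclidean, $|\cdot|$ is the Euclidean norm, and $\rho(B)$ is the radius of a ball $B$.

\subsection{Hyperplane absolute game}

Fix $\beta\in(0,1/3)$. For an affine hyperplane $\cH$, let $\cH^{(\delta)}$ be its closed $\delta$-neighborhood. In the \emph{$\beta$-hyperplane absolute game} \cite{BFKRW}, or \emph{$\beta$-game} for short, Bob starts with a ball $B_0$ of radius $\rho_0$. In round $i\ge0$, Alice deletes a set $\cH_i^{(\delta_i)}$ with $\delta_i\le\beta\rho(B_i)$, and Bob answers with a ball
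$$B_{i+1}\subset B_i\setminus\cH_i^{(\delta_i)},\qquad \rho(B_{i+1})\ge\beta\rho(B_i).$$
We say that Alice \emph{can force} a property if she can ensure that the balls shrink to a point $\bx$, the \emph{outcome}, which has this property. A set is \emph{$\beta$-HAW} if, for every $B_0$, she can ensure that it meets $\bigcap_iB_i$.

By \emph{deleting $\cH$} we mean deleting $\cH^{(\beta\rho(B_i))}$. A \emph{central move} deletes a hyperplane through the center of $B_i$. It makes Bob at least halve the radius.

\begin{lemma}\label{L:interleave}
Suppose that in the $\beta^N$-game Alice can force each of $N$ properties, from any first ball. Then in the $\beta$-game she can force all of them at once.
\end{lemma}

\begin{proof}
For $0\le l<N$, she uses the $l$-th strategy in the rounds $i\equiv l\pmod N$. The balls $B_l,B_{l+N},\dots$ are legal moves against that strategy in the $\beta^N$-game.
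\end{proof}

\begin{remark}\label{R:beta}
Let $d=1$, let $\beta$ be small, and put $n=\lfloor1/\beta\rfloor$. If Bob cuts each interval into $n$ equal parts, then at least $n-3$ of them are legal answers. So a $\beta$-HAW set has dimension at least $\log(n-3)/\log n\ge1-O(\beta)$. The partial quotients of a number in $\Bad^\infty_\epsilon(1,0)$ are eventually at most $2/\epsilon$. By \cite{He}, such numbers form a set of dimension at most $1-c\epsilon$, with $c>0$ absolute. Hence $\Bad^\infty_\epsilon(1,0)$ can be $\beta$-HAW only if $\epsilon=O(\beta)$.
\end{remark}

\subsection{$(\alpha,\beta)$-game}

In Schmidt's game \cite{Sc} the players choose nested balls in turn. Alice multiplies the radius by $\alpha$, and Bob multiplies it by $\beta$. A set is \emph{$(\alpha,\beta)$-winning} if Alice can make the limit point belong to it. When $1-2\alpha+\alpha\beta>0$, the proof of \cite[Proposition 2.1]{GY} provides $\beta'\in(0,1/3)$, depending only on $\alpha$ and $\beta$, such that every $\beta'$-HAW set is $(\alpha,\beta)$-winning. Corollary \ref{C:main} follows from this, Theorem \ref{T:main} and Lemma \ref{L:interleave}.

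\subsection{Reduction of Theorems \ref{T:main} and \ref{T:euclid}}

Put $b=\log(1/\beta)>1$. For $\by,\bv\in\RR^d$ write
$$\Sigma\by=\sum_iy_i,\qquad \max\by=\max_iy_i,\qquad e^{\by}\bv=(e^{y_1}v_1,\dots,e^{y_d}v_d).$$
Inequalities between vectors, the maximum $\vee$ and the minimum $\wedge$ are understood coordinatewise. A real number also stands for the vector with all coordinates equal to it. A \emph{path from $\lambda\in\RR$} is a continuous nondecreasing map $\by:[0,\infty)\to\RR^d$ with $\by(0)=\lambda$ and $\Sigma\by(t)\to\infty$. The lattice
$$\Lambda(\bx,\by,s)=\big\{\big(e^{-s}q,\ e^{\by}(q\bx-\bp)\big):(q,\bp)\in\ZZ^{d+1}\big\}$$
has covolume $e^{\Sigma\by-s}$. Call a lattice \emph{sparse} if each of its nonzero subgroups has covolume at least $1$ in its linear span.

\begin{lemma}\label{L:sparse}
Let $\lambda\ge0$ and $\rho_0\ge e^{-\lambda}$, and let $\by$ be a path from $\lambda$. Alice can force $\Lambda(\bx,\by(t)+468b,\Sigma\by(t))$ to be sparse for all $t\ge0$.
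\end{lemma}

\begin{lemma}\label{L:count}
There is an absolute constant $C_0\ge1$ such that a sparse lattice in $\RR^n$ has at most $\exp(C_0R\sqrt n)$ points in any ball of radius $R>0$.
\end{lemma}

For the third lemma, order the coordinates so that $r_1=\dots=r_j>r_i$ for all $i>j$. Let $\be_1,\dots,\be_d$ be the standard basis, and set
$$m=\lceil d/j\rceil,\qquad t_k=kmb,\qquad \bu(t)=t\rr-(2m+2)b\,(\be_1+\dots+\be_j).$$
Let $P_k(\bx,\by,R)$ be the number of $(q,\bp)\in\ZZ^{d+1}$ with
$$e^{t_k}\le q<e^{t_{k+1}}\quad\text{and}\quad|e^{\by}(q\bx-\bp-\bt)|\le R.$$

\begin{lemma}\label{L:thin}
For every $R>0$, Alice can force that for all large $k$,
$$P_k(\bx,t_k\rr,R)\le e^{-\beta^2d/64}\,P_k(\bx,\bu(t_k),3R).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:euclid} modulo Lemmas \ref{L:sparse}--\ref{L:thin}]
(1) Apply Lemma \ref{L:sparse} with $e^{-\lambda}=\min\{\rho_0,1\}$ and $\by(t)=t\rr\vee\lambda$. Given $q\in\NN$, take $t=\log2q$, and let $\bp$ be an integer point nearest to $q\bx$. The corresponding lattice vector has length at least $1$. Its first coordinate is at most $1/2$, as $\Sigma\by(t)\ge t$. Since $e^{y_i(t)}\le2e^\lambda q^{r_i}$, we get
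$$\sqrt3/2\le2\beta^{-468}e^\lambda\,\psi(\bx,\bzero,q).$$
This suffices, because $\sqrt3/4>\beta$.

(2) Fix an absolute constant $A$ with $3^{A-9}>128C_0$, and put $R=\beta^{2A+462}\sqrt d$. Apply Lemma \ref{L:sparse} to
$$\by(t)=(\bu(t)+Ab)\vee\lambda,\qquad\lambda=\max\{Ab,\log(1/\rho_0)\}.$$
All $r_i$ are positive, so $\by(t_k)=\bu(t_k)+Ab$ for large $k$. As $j(2m+2)\le6d$ and $m\le d$, we then have
$$\Sigma\by(t_k)\ge t_k+(A-6)db\ge t_{k+1}+(A-7)b.$$
Hence each pair counted by $P_k(\bx,\bu(t_k),3R)$ satisfies
$$e^{-\Sigma\by(t_k)}q\le\beta^{A-7},\qquad |e^{\by(t_k)+468b}(q\bx-\bp-\bt)|\le3\beta^{-A-468}R\le\beta^{A-7}\sqrt d.$$
These pairs therefore give points of a sparse lattice in a ball of radius $\beta^{A-7}\sqrt{d+1}$. By Lemma \ref{L:count}, from any first ball Alice can force
\begin{equation}\label{E:few}
P_k(\bx,\bu(t_k),3R)\le\exp(2C_0\beta^{A-7}d)<e^{\beta^2d/64}\quad\text{for all large }k.
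\end{equation}
If $\bx$ satisfies both \eqref{E:few} and the conclusion of Lemma \ref{L:thin}, then $P_k(\bx,t_k\rr,R)=0$ for large $k$. Thus $\psi(\bx,\bt,q)>R$ for large $q$. Now replace $\beta$ by $\beta^2$ and use Lemma \ref{L:interleave}. This proves (2) with $C=4A+924$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Project onto the $d'$ coordinates of positive weight. Balls project to balls of the same radius, and hyperplane neighborhoods pull back to hyperplane neighborhoods of the same width. So Alice can use Theorem \ref{T:euclid}(2) in $\RR^{d'}$. It remains to note that the Euclidean norm on $\RR^{d'}$ is at most $\sqrt{d'}$ times the maximum norm.
\end{proof}

\section{Attaching a hyperplane}\label{S:attach}

\subsection{Short subgroups}

Let $L$ be a lattice and $M$ a norm on the ambient space. For a subgroup $X\subset L$, let $X_\RR$ be its span. Let $\cov_\nu X$ be its covolume with respect to a Euclidean norm $\nu$, with the convention $\cov_\nu\{0\}=1$.

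\begin{definition}
A nonzero subgroup $X\subset L$ is \emph{$M$-short} if there is a Euclidean norm $\nu\ge M$ on $X_\RR$ such that $\cov_\nu X\le\cov_\nu Y$ for every subgroup $Y\subset X$, including $Y=\{0\}$.
\end{definition}

An $M$-short subgroup $X$ is also short for every norm that is at most $M$ on $X_\RR$. The next lemma is a form of the standard properties of the canonical filtration \cite{Gr}.

\begin{lemma}\label{L:short}
\
\begin{enumerate}
\item If $\nu\ge M$ is a Euclidean norm on $L_\RR$ and some nonzero subgroup has $\nu$-covolume at most $1$, then $L$ has an $M$-short subgroup.
\item Let $X\subset L$ be $M$-short, and let $V$ be an $M'$-short subgroup of the dual lattice. Suppose that $|\langle f,v\rangle|\le c\,M(f)M'(v)$ on $X_\RR\times V_\RR$, where $c<1$. Then $\langle X,V\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a nonzero subgroup of least $\nu$-covolume. It exists because the exterior powers of $L$ are discrete.

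For (2), let $\nu$ and $\nu'$ be the Euclidean norms given by the definition. Let $X_0\subset X$ and $V_0\subset V$ be the kernels of the pairing $X\times V\to\ZZ$. Then $X/X_0$ and $V/V_0$ are lattices of the same rank $k$. In the quotient norms both have covolume at most $1$, and the induced pairing has norm at most $c$. If $k>0$, the matrix of this pairing in lattice bases is integral and nonsingular, while its determinant has absolute value at most $c^k<1$. Hence $k=0$.
\end{proof}

Let $\cF$ be the lattice of affine functions $f(\bx)=a_0+\ba\cdot\bx$ with integer coefficients. For $f\in\cF_\RR$, the letter $\ba$ always denotes the gradient of $f$. The lattice $\cF$ is dual to $\ZZ^{d+1}$ under
\begin{equation}\label{E:pair}
\langle f,(q,\bp)\rangle=qa_0+\ba\cdot\bp=qf(\bx)-\ba\cdot(q\bx-\bp),
\end{equation}
where $\bx\in\RR^d$ is arbitrary. If $B$ is a ball or a single point, define a norm on $\cF_\RR$ by
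$$M_{B,\by,s}(f)=\max\Big\{e^s\sup_B|f|,\ |e^{-\by}\ba|\Big\}.$$

\begin{definition}
Let $D\ge1$. A pair $(\by,s)$ is \emph{$D$-certified at $\bx$} if there are an $M_{\bx,\by,s}$-short subgroup $X\subset\cF$ and a function $f\in X_\RR$ with
\begin{equation}\label{E:cert}
e^s|f(\bx)|>e^{1-D}|e^{-\by}\ba|.
\end{equation}
\end{definition}

A certified pair remains certified when $\by$ is increased. Every pair with $s\le0$ is certified, by the subgroup of constant functions.

\begin{lemma}\label{L:cert}
Let $\by\ge0$, and suppose that $(\by,s)$ is $D$-certified at $\bx$ for all $s\le S$. Then $\Lambda(\bx,\by+D,S-1)$ is sparse. In particular, $S\le\Sigma\by+dD+1$.
\end{lemma}

\begin{proof}
Consider the norms
$$M'_s(q,\bp)=\max\big\{e^{1-s}|q|,\ |e^{\by+D}(q\bx-\bp)|\big\}.$$
If the lattice is not sparse, Lemma \ref{L:short}(1) gives an $M'_S$-short subgroup $V\subset\ZZ^{d+1}$. It is not contained in $\{q=0\}$, because there $M'_S\ge e|\bp|$, which would make its covolume larger than $1$. So, by compactness, there is a largest $s\le S$ for which some nonzero $(q,\bp)\in V_\RR$ satisfies
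\begin{equation}\label{E:vector}
e^{1-s}|q|\ge|e^{\by+D}(q\bx-\bp)|.
\end{equation}
If $s<S$, then $e^{1-s}|q|\le|e^{\by+D}(q\bx-\bp)|$ on all of $V_\RR$. In either case $M'_s=M'_S$ on $V_\RR$, so $V$ is $M'_s$-short.

Let $X$ and $f$ certify $(\by,s)$. By \eqref{E:pair}, the hypothesis of Lemma \ref{L:short}(2) holds for $M_{\bx,\by,s}$ and $M'_s$ with $c=e^{-1}+e^{-D}<1$. Hence $f$ annihilates the vector in \eqref{E:vector}, and
$$|qf(\bx)|=|\ba\cdot(q\bx-\bp)|\le e^{-D}|e^{-\by}\ba|\cdot e^{1-s}|q|.$$
Since \eqref{E:vector} implies $q\ne0$, this contradicts \eqref{E:cert}. The last assertion says that the whole lattice has covolume at least $1$.
\end{proof}

\subsection{The hyperplane of a ball}

For a ball $B$ and $\by\ge0$, put
$$s^*(B,\by)=\sup\{s:\cF\text{ has an }M_{B,\by,s}\text{-short subgroup}\}.$$
This number is nonnegative, and it is finite because $\sup_B|f|$ is a norm. If $B$ has center $\bc$, then $\sup_B|f|=|f(\bc)|+\rho(B)|\ba|$.

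\begin{lemma}\label{L:sstar}
\
\begin{enumerate}
\item If $B'\subset B$, then $s^*(B',\by)\le s^*(B,\by)+\log\big(2\rho(B)/\rho(B')\big)$.
\item If $\rho(B)\le e^{-\Sigma\by-\max\by}$, then $s^*(B,\by)\ge\Sigma\by-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\sup_B|f|\le\big(2\rho(B)/\rho(B')\big)\sup_{B'}|f|$.

For (2), let $s=\Sigma\by-d$. Then $e^s\rho(B)|\ba|\le|e^{-\by}\ba|$, so
$$M_{B,\by,s}(f)\le\nu(f):=\sqrt2\,\big(e^{2s}f(\bc)^2+|e^{-\by}\ba|^2\big)^{1/2}.$$
As $\cov_\nu\cF=2^{(d+1)/2}e^{-d}\le1$, Lemma \ref{L:short}(1) applies.
\end{proof}

For each pair $(B,\by)$, fix a number $s=s(B,\by)$ with
$$s^*(B,\by)-1<s\le s^*(B,\by),$$
together with an $M_{B,\by,s}$-short subgroup $X$. Some $f\in X_\RR$ satisfies
\begin{equation}\label{E:fresh}
e^{s+1}\sup_B|f|>|e^{-\by}\ba|.
\end{equation}
Otherwise $M_{B,\by,s+1}=M_{B,\by,s}$ on $X_\RR$, which would give $s^*(B,\by)\ge s+1$. Fix such an $f$, and let
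$$\cH(B,\by)=\{\bx\in\RR^d:f(\bx)=0\}.$$
If $f$ is constant, let $\cH(B,\by)$ be an arbitrary hyperplane.

\begin{lemma}\label{L:delete}
Let $\Delta\ge6b$, $\bx\in B\setminus\cH(B,\by)^{(\beta\rho(B))}$ and $s\le s(B,\by)$. Then $(\by,s)$ is $2\Delta$-certified at $\bx$ in each of the following cases:
\begin{enumerate}
\item $s\ge s(B,\by)-\Delta-2$;
\item $\by\ge\lambda$ and $\rho(B)\ge e^{-\lambda-\Delta}$ for some real $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $X$ chosen above is $M_{\bx,\by,s}$-short, and the chosen function satisfies $|f(\bx)|>\beta\rho(B)|\ba|$. Consequently
$$\sup_B|f|\le|f(\bx)|+2\rho(B)|\ba|\le\beta^{-2}|f(\bx)|.$$
In case (1), \eqref{E:fresh} now gives $e^s|f(\bx)|>e^{-\Delta-3-2b}|e^{-\by}\ba|$. In case (2) we may assume $s\ge0$, and then
$$e^s|f(\bx)|>e^{-b-\lambda-\Delta}|\ba|\ge e^{-b-\Delta}|e^{-\by}\ba|.$$
Both bounds imply \eqref{E:cert} with $D=2\Delta$.
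\end{proof}

\subsection{Constants and subdivisions}\label{SS:const}

Fix $\lambda\ge0$ with $\rho_0\ge e^{-\lambda}$, and a path $\bz_0$ from $\lambda$. For integers $g\ge0$ set
$$\Delta_g=52\cdot2^gb,\qquad\sigma_g=3d\Delta_g,$$
and define further paths from $\lambda$ by cutting down the largest coordinates:
$$\bz_{g+1}(t)=\lambda\vee\Big(\bz_g(t)\wedge\big(\max\bz_g(t)-7\sigma_g\big)\Big).$$
We have $\bz_{g+1}\le\bz_g$. For each $t$, either the largest coordinate drops by $7\sigma_g$, or $\bz_{g+1}(t)=\lambda$. Hence
\begin{equation}\label{E:gain}
\Sigma\bz_g(t)\ge d\lambda+7\sigma_g\quad\Longrightarrow\quad\Sigma\bz_{g+1}(t)\le\Sigma\bz_g(t)-7\sigma_g.
\end{equation}
For an integer $k\ge0$, choose $t$ with $\Sigma\bz_g(t)=d\lambda+k\sigma_g$, and put
$$\by_{g,k}=\bz_g(t)+2g,\qquad n_{g,k}=\Sigma\by_{g,k}+\max\by_{g,k}.$$
The vector $\by_{g,k}$ is independent of the choice of $t$ and nondecreasing in $k$. Also $n_{g,k}\ge\lambda$ and $n_{g,k+1}\ge n_{g,k}+\sigma_g$. Finally, let
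$$J_{g,k}=\begin{cases}(-\infty,\ n_{g,k}+2\sigma_g]&\text{if }k<7,\\ [\,n_{g,k}-10\sigma_g,\ n_{g,k}+2\sigma_g]&\text{if }k\ge7.\end{cases}$$
For fixed $g$, the intervals $J_{g,k}$ with $k$ in one residue class modulo $13$ are pairwise disjoint.

\section{A key proposition}\label{S:key}

We keep the notation of Section \ref{SS:const}, and call $-\log\rho(B)$ the \emph{depth} of $B$. Alice plays as follows. If $i$ is odd, write $i+1=2^{g+1}(2l+1)$ with $g,l\ge0$. If the depth of $B_i$ lies in $J_{g,k}$ for some $k\equiv l\pmod{13}$, she deletes $\cH(B_i,\by_{g,k})$, and we say that she \emph{serves} $(g,k)$ at $B_i$. In all other rounds she makes a central move. The depth then tends to infinity. Let $\bx$ be the outcome.

The rounds with given $g$ and given $l$ modulo $13$ form an arithmetic progression. Its difference is $52\cdot2^g$, and its first term is smaller than this. The depth grows by at most $b$ per round. So along the progression it starts at no more than $\lambda+\Delta_g$, and grows by at most $\Delta_g\le\sigma_g$ at each step. It follows that each $(g,k)$ is served at a finite nonempty sequence of balls $B^1\supset\dots\supset B^w$, with these properties:
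\begin{itemize}
\item[(a)] consecutive depths differ by at most $\Delta_g$;
\item[(b)] the depth of $B^w$ is at least $n_{g,k}+\sigma_g$;
\item[(c)] either the depth of $B^1$ is at most $\lambda+\Delta_g$, or $k\ge7$ and this depth is at most $n_{g,k}-9\sigma_g$.
\end{itemize}
Put $s_{g,k}=s(B^w,\by_{g,k})$. By (b) and Lemma \ref{L:sstar}(2),
\begin{equation}\label{E:lower}
s_{g,k}>\Sigma\by_{g,k}-d-1\ge\Sigma\by_{g,k}-\sigma_g.
\end{equation}

\begin{proposition}\label{P:key}
For all $g,k\ge0$ and all $s\le s_{g,k}$, the pair $(\by_{g,k},s)$ is $2\Delta_g$-certified at $\bx$.
\end{proposition}

\begin{proof}
We use induction on the integer $k2^g$. Write $\by=\by_{g,k}$ and $s^i=s(B^i,\by)$. By (a) and Lemma \ref{L:sstar}(1), we have $s^{i+1}\le s^i+\Delta_g+2$. Given $s\in[s^1,s^w]$, apply Lemma \ref{L:delete}(1) to the first ball $B^i$ with $s^i\ge s$. It shows that $(\by,s)$ is certified.

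It remains to treat $s\le s^1$. If the depth of $B^1$ is at most $\lambda+\Delta_g$, this is done by Lemma \ref{L:delete}(2). In particular, the case $k=0$ is settled. We may therefore assume the second alternative of (c). Put
$$s_0=\Sigma\by-2\sigma_g.$$
By \eqref{E:lower}, $s_{g,k-1}\ge s_0$. Since $\by_{g,k-1}\le\by$, the induction hypothesis shows that $(\by,s)$ is certified for all $s\le s_0$. So it is enough to prove that $s^1\le s_0$.

Suppose instead that $s^1>s_0$. Then $\cF$ has an $M$-short subgroup, where $M=M_{B^1,\by,s_0}$. Put $h=\max\by-7\sigma_g$. By (c) we have $e^{s_0}\rho(B^1)\ge e^{-h}$, so $M(f)\ge e^{-h}|\ba|$ for all $f\in\cF_\RR$. Therefore
\begin{equation}\label{E:trunc}
|e^{-(\by\wedge h)}\ba|\le|e^{-\by}\ba|+e^{-h}|\ba|\le2M(f).
\end{equation}

Write $\by=\bz_g(t)+2g$. Let $k'\ge0$ be the least integer with $d\lambda+k'\sigma_{g+1}\ge\Sigma\bz_{g+1}(t)$, and put
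$$\by'=\by_{g+1,k'},\qquad S=\Sigma\by'+\sigma_{g+1}.$$
Since $k\ge7$, \eqref{E:gain} gives $k'\sigma_{g+1}<(k-5)\sigma_g$. Thus the induction hypothesis applies to $(g+1,k')$, and
\begin{equation}\label{E:S}
S<\Sigma\by-5\sigma_g+2d+2\sigma_g\le s_0-1.
\end{equation}
Moreover $\by'\ge\bz_{g+1}(t)+2g+2\ge(\by\wedge h)+2$, so \eqref{E:trunc} yields
\begin{equation}\label{E:grad}
|e^{-\by'}\ba|\le2e^{-2}M(f).
\end{equation}

Let $B'$ be the last ball at which $(g+1,k')$ is served. By (b), $e^S\rho(B')\le e^{-\max\by'}$. Both $B'$ and $B^1$ contain $\bx$. Hence, by \eqref{E:S} and \eqref{E:grad},
$$e^S\sup_{B'}|f|\le e^S|f(\bx)|+2|e^{-\by'}\ba|\le(e^{-1}+4e^{-2})M(f)\le M(f).$$
Together with \eqref{E:grad}, this shows that $M_{B',\by',S}\le M$. So $s^*(B',\by')\ge S$, and
$$s_{g+1,k'}>S-1=\Sigma\by'+3d\Delta_{g+1}-1.$$
On the other hand, the induction hypothesis and Lemma \ref{L:cert} give
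$$s_{g+1,k'}\le\Sigma\by'+2d\Delta_{g+1}+1.$$
As $d\Delta_{g+1}>2$, this is a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{L:sparse}--\ref{L:thin}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:sparse}]
Alice uses the strategy of Section \ref{S:key} for $\bz_0=\by+7\Delta_0$, which is a path from $\lambda+7\Delta_0$. Given $t$, take the largest $k$ with $\by_{0,k}\le\bz_0(t)$. By \eqref{E:lower},
$$s_{0,k}\ge\Sigma\bz_0(t)-2\sigma_0=\Sigma\by(t)+d\Delta_0.$$
By Proposition \ref{P:key}, the pair $(\bz_0(t),s)$ is therefore $2\Delta_0$-certified at $\bx$ for all $s\le\Sigma\by(t)+1$. Lemma \ref{L:cert} finishes the proof, since $9\Delta_0=468b$.
\end{proof}

A lattice is called \emph{stable} if it is sparse and has covolume $1$. Regev and Stephens-Davidowitz \cite[Theorem 6.7]{RS} bounded the covering radius of a stable lattice in $\RR^n$ by a constant multiple of $\sqrt n$ times the slicing constant. Klartag and Lehec \cite[Theorem 1.2]{KL} proved that the slicing constant is bounded independently of the dimension. Together these results give the following.

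\begin{theorem}[\cite{RS,KL}]\label{T:cover}
There is an absolute constant $C_1\ge1$ such that every stable lattice in $\RR^n$ has covering radius at most $C_1\sqrt n$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{L:count}]
Let $\Lambda$ be sparse. We first make it stable by decreasing the norm, which only enlarges balls. The Euclidean norms $\nu\le|\cdot|$ for which $\Lambda$ is sparse form a nonempty compact set. Choose one that minimizes $\cov_\nu\Lambda$, and suppose that the minimum exceeds $1$. By the standard inequality
$$\cov_\nu(X\cap Y)\cov_\nu(X+Y)\le\cov_\nu X\,\cov_\nu Y,$$
the subgroups of covolume $1$ are closed under sums. None of them has full rank, so they all lie in one proper subspace $W$. By discreteness, the covolumes of the other subgroups are bounded away from $1$. Decreasing $\nu$ slightly on the $\nu$-orthogonal complement of $W$ now contradicts minimality.

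So we may assume that $\Lambda$ is stable. Then the dual lattice $\Lambda^*$ is stable too, since a primitive subgroup of $\Lambda^*$ has the same covolume as its annihilator in $\Lambda$. By Theorem \ref{T:cover}, the Voronoi cell $\Omega$ of $\Lambda^*$ lies in the ball of radius $\mu=C_1\sqrt n$ about the origin.

We now compare Gaussian sums with Gaussian integrals over $\Omega$, as in \cite{RS}. Let $\gamma(\bv)=e^{-\pi|\bv|^2/\tau}$ with $\tau>0$. We have $\vol\Omega=1$ and $\gamma(\bv+\bw)+\gamma(\bv-\bw)\ge2\gamma(\bv)\gamma(\bw)$. With Poisson summation, this gives
$$\tau^{n/2}=\int_\Omega\sum_{\bw\in\Lambda^*}\gamma(\bv+\bw)\,d\bv\ge e^{-\pi\mu^2/\tau}\sum_{\bw\in\Lambda^*}\gamma(\bw)=e^{-\pi\mu^2/\tau}\tau^{n/2}\sum_{\bv\in\Lambda}e^{-\pi\tau|\bv|^2}.$$
Hence $\Lambda$ has at most $\exp(4\pi\tau R^2+\pi\mu^2/\tau)$ vectors of length at most $2R$. For $\tau=\mu/(2R)$ this bound equals $e^{4\pi\mu R}$. Any two lattice points in a ball of radius $R$ differ by such a vector, so we can take $C_0=4\pi C_1$.
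\end{proof}

\begin{proof}[Proof of Lemma \ref{L:thin}]
Put $w_k=Re^{-(1+r_1)t_k}$ and $R_k=\beta^{-m-2}w_k$. For each $k$ with $R_k<\rho_0$, \emph{phase $k$} consists of $m$ consecutive rounds, starting with the first round in which the radius is at most $R_k$. The radii in these rounds exceed $\beta^mR_k=\beta^{-2}w_k$. As $R_{k+1}\le\beta^mR_k$, different phases do not overlap. Outside the phases Alice makes central moves, so every phase takes place.

Fix $k$, and let $\Pi$ be the projection onto the first $j$ coordinates. To each $(q,\bp)\in\ZZ^{d+1}$ with $e^{t_k}\le q<e^{t_{k+1}}$ we associate
$$\cE=\{\bx'\in\RR^d:|e^{t_k\rr}(q\bx'-\bp-\bt)|\le R\},\qquad\bc=\Pi\big((\bp+\bt)/q\big).$$
Call the pair \emph{alive} if $\cE$ meets the current ball. Only finitely many pairs are alive. Consider a round of phase $k$, with radius $\rho$. All points of $\Pi\cE$ are within $w_k<\beta\rho/2$ of $\bc$. Alice has two options.

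First, she can delete the hyperplane $x_1=\xi$, where $\xi$ is a median of the numbers $c_1$ over the pairs that are alive. Bob's next ball lies on one side of the deleted set, and a pair stays alive only if $c_1$ lies strictly on that side of $\xi$. So at most half of the pairs stay alive.

Second, let $\bo$ be the projection of the center of the ball, so that $|\bc-\bo|\le2\rho$ for every pair that is alive. Let $\bn\in\RR^j$ have independent coordinates $\pm j^{-1/2}$, with both signs equally likely. By Hoeffding's inequality,
$$\mathbb P\big(|\bn\cdot(\bc-\bo)|>\beta\rho/2\big)\le2e^{-\beta^2j/32}.$$
If Alice deletes the hyperplane $\bn\cdot(\Pi\bx'-\bo)=0$, she removes all of $\cE$ whenever $|\bn\cdot(\bc-\bo)|\le\beta\rho/2$. So for some choice of $\bn$, the proportion of pairs staying alive is at most $2e^{-\beta^2j/32}$.

She takes the better option. The smaller of the two proportions is at most their geometric mean, $e^{-\beta^2j/64}$. Since $jm\ge d$, the whole phase multiplies the number of pairs that are alive by at most $e^{-\beta^2d/64}$.

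Let $\bx$ be the outcome. The pairs counted by $P_k(\bx,t_k\rr,R)$ are alive at the end of the phase. Now take a pair that is alive at its start, and choose $\bx'\in\cE$ with $|\bx-\bx'|\le2R_k$. We have $\bu(t_k)\le t_k\rr$, and $\max\bu(t_k)=r_1t_k-(2m+2)b$ for large $k$. Hence
$$|e^{\bu(t_k)}(q\bx-\bp-\bt)|\le R+\beta^{2m+2}e^{r_1t_k}\cdot\beta^{-m}e^{t_k}\cdot2R_k=3R.$$
So this pair is counted by $P_k(\bx,\bu(t_k),3R)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T:half}}\label{S:half}

We combine the truncated paths of Section \ref{SS:const} with the method of Peres and Schlag \cite{PS}. A \emph{cube of level $n$} is a closed dyadic subcube of $[0,1]^d$ of side $2^{-n}$. For $\by\ge0$ and an integer $s\ge0$, let $E(\by,s)$ be the set of $\bx\in[0,1]^d$ for which some integer $q\in[e^s,e^{s+1})$ satisfies $2\|qx_i\|\le e^{-y_i}$ for all $i$. Let $n(\by,s)$ be the least integer $n$ with $2^n\ge de^{s+1+\max\by}$. Let $E^+(\by,s)$ be the union of the cubes of that level which meet $E(\by,s)$.

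\begin{lemma}\label{L:fourier}
Let $B=\bx_0+[0,\ell]^d$ be a cube. Suppose that $\ell=1$, or that no nonzero $\ba\in\ZZ^d$ satisfies
\begin{equation}\label{E:dual}
\|\ba\cdot\bx_0\|\le e^{-s},\qquad|a_i|\le d\min\{e^{y_i},e^{-s}/\ell\}\quad(1\le i\le d).
\end{equation}
Then $\vol(B\cap E^+(\by,s))\le4e^6d\,e^{s-\Sigma\by}\vol B$.
\end{lemma}

\begin{proof}
For $\bx\in E^+(\by,s)$, some $q\in[e^s,e^{s+1})$ satisfies $\|qx_i\|\le\delta_i:=\frac12(1+2/d)e^{-y_i}$ for all $i$. If $\ell=1$, summing over $q$ gives the bound $e^3e^{s-\Sigma\by}$.

Otherwise, split the range of $q$ into $d$ intervals of the form $[Q,e^{1/d}Q)$, and fix one of them. For an interval $I$ and $T>0$, Selberg's majorant \cite{Va} is a continuous function that dominates the indicator of $I$, has integral $|I|+1/T$, decays quadratically, and has Fourier transform vanishing outside $(-T,T)$. Let $F_i$, $G$ and $H$ be these majorants for
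$$(I,T)=\big([-\delta_i,\delta_i],de^{y_i}\big),\qquad\big([0,e^{1/d}Q\ell],d/(Q\ell)\big),\qquad\big([0,e^{s+1}],e^{-s}\big),$$
respectively. Their integrals are at most $(1+3/d)e^{-y_i}$, $(1+3/d)Q\ell$ and $4e^s$. Put
$$\Phi(u_0,\bu)=H(u_0)\prod_{i=1}^d\int_\RR F_i(u_i+v)G(v)\,dv.$$
Substituting $\bx=\bx_0+\bv/q$, we see that the values of $q$ in our interval contribute volume at most
$$Q^{-d}\sum_{(q,\bp)\in\ZZ^{d+1}}\Phi(q,q\bx_0-\bp)=Q^{-d}\sum_{(a_0,\ba)\in\ZZ^{d+1}}\widehat\Phi(a_0+\ba\cdot\bx_0,-\ba),$$
by Poisson summation. Since \eqref{E:dual} has no nonzero solution, only the term $(a_0,\ba)=0$ survives. It contributes at most $4e^6e^{s-\Sigma\by}\ell^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:half}]
Put
$$\kappa_0=d\log\frac1{2\epsilon},\qquad\kappa_g=2^g\cdot10d\log\frac1\epsilon\quad(g\ge1),\qquad L_g=(2d+4)\kappa_{g+1}.$$
Then $\kappa_1\ge13d$, and the hypothesis gives $\eta<1/100$ and $2\eta L_g\le2^g$. For each $\rr\in\cS$ define the paths
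$$\bz_0(t)=t\rr+\kappa_0/d,\qquad\bz_{g+1}(t)=2\kappa_{g+1}+\Big(0\vee\big(\bz_g(t)\wedge(\max\bz_g(t)-L_g)\big)\Big).$$
By induction, $\max\bz_g(0)<L_g$. For an integer $s\ge0$, let $\bw_{g,s}=\bz_g(t)$, where $t\ge0$ is least with $\Sigma\bz_g(t)\ge s+\kappa_g$. The level $n(\bw_{g,s},s)$ is positive and strictly increasing in $s$. A point of $[0,1]^d$ that avoids all the sets $E(\bw_{0,s},s)$ belongs to $\Bad_\epsilon(\rr)$.

Suppose that $Z=\bigcap_{\rr\in\cS}\Bad_\epsilon(\rr)$ has dimension less than $d-2\eta$. Then it is covered by sets $U_k$ of diameter at most $2^{-n_k}$, where $n_k\in\NN$ and
\begin{equation}\label{E:cover}
3^d\sum_k2^{-(d-2\eta)n_k}\le\eta/4.
\end{equation}
Let $K_0=[0,1]^d$. To obtain $K_n$, divide $K_{n-1}$ into cubes of level $n$. Discard the cubes that meet a set $U_k$ with $n_k=n$. Discard also those that meet a set $E(\bw_{g,s},s)$ with $n(\bw_{g,s},s)=n$, for any $\rr\in\cS$. We prove by induction that
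\begin{equation}\label{E:decay}
\vol K_n\ge e^{-\eta}\vol K_{n-1}.
\end{equation}
It then follows that $\bigcap_nK_n$ contains a point of $Z$ outside every $U_k$, which is a contradiction.

Consider $\by=\bw_{g,s}=\bz_g(t)$ with $n(\by,s)=n$, and put $h=\max\by-L_g$. Let $n'$ be the largest nonnegative integer with $2^{n'}\le e^{s+h}/d$, or $n'=0$ if there is none. Then $n'<n$ and $2^{n-n'}\le4ed^2e^{L_g}$, so $n-n'\le2L_g$. We claim that Lemma \ref{L:fourier} applies to every cube $\bx_0+[0,2^{-n'}]^d$ of $K_{n'}$.

If not, then $n'>0$, and some nonzero $\ba\in\ZZ^d$ satisfies \eqref{E:dual}. Thus $1\le\max_i|a_i|\le e^h$. So $h\ge0$, which implies $t>0$ and $\Sigma\by=s+\kappa_g$. Write
$$\kappa=\kappa_{g+1},\qquad\by'=\bz_{g+1}(t)=(\by\wedge h)+2\kappa,\qquad S=\Sigma\by'-\kappa.$$
Then $S\le s+\kappa_g-L_g+(2d-1)\kappa\le s-4\kappa$. For each integer $s'\in[0,S]$ we have $\bw_{g+1,s'}\le\by'$, and hence
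$$2^{n(\bw_{g+1,s'},s')}<2de^{S+1+h+2\kappa}\le e^{s+h}/d.$$
So $n(\bw_{g+1,s'},s')\le n'$, and $\bx_0$ avoids $E(\bw_{g+1,s'},s')$. Consequently the convex body
$$\Omega=\big\{(q,\bp)\in\RR^{d+1}:|q|\le e^S,\ 2|qx_{0,i}-p_i|\le e^{-y_i'}\text{ for all }i\big\}$$
contains no nonzero integer point. Its volume is $2e^{-\kappa}$. By Minkowski's second theorem, $2^de^\kappa\Omega$ contains $d+1$ linearly independent integer points.

Choose $f\in\cF$ with gradient $\ba$ and $|f(\bx_0)|\le e^{-s}$. It pairs to a nonzero integer with one of these points. Since $|a_i|\le de^{y_i'-2\kappa}$, formula \eqref{E:pair} gives
$$1\le2^de^\kappa\big(e^{S-s}+d^2e^{-2\kappa}\big)\le2^d(1+d^2)e^{-\kappa}<1.$$
This contradiction proves the claim.

By Lemma \ref{L:fourier} and \eqref{E:decay} for the earlier levels,
$$\vol\big(K_{n-1}\cap E^+(\by,s)\big)\le4e^6de^{-\kappa_g}\vol K_{n'}\le4e^6d\,e^{2^g-\kappa_g}\vol K_{n-1}.$$
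For each $\rr$ and $g$, at most one $s$ has level $n$. Also $\sum_{g\ge0}e^{2^g-\kappa_g}\le3e^{-\kappa_0}=3(2\epsilon)^d$. So the sets $E(\bw_{g,s},s)$ account for a loss of at most
$$12e^6dN(2\epsilon)^d\vol K_{n-1}\le\frac\eta4\vol K_{n-1}.$$
Each $U_k$ meets at most $3^d$ cubes of level $n_k$. By \eqref{E:cover} and the induction hypothesis, these sets account for a loss of at most $\frac\eta44^{-\eta n}\le\frac\eta4\vol K_{n-1}$. As $1-\eta/2\ge e^{-\eta}$, inequality \eqref{E:decay} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J.~An, \textit{Two-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. \textbf{165} (2016), 267--284.

\bibitem{BPV} D.~Badziahin, A.~Pollington, S.~Velani, \textit{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. (2) \textbf{174} (2011), 1837--1883.

\bibitem{Be} V.~Beresnevich, \textit{Badly approximable points on manifolds}, Invent. Math. \textbf{202} (2015), 1199--1240.

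\bibitem{BNY} V.~Beresnevich, E.~Nesharim, L.~Yang, \textit{$\Bad(\bw)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021), 1--33.

\bibitem{BFKRW} R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich, B.~Weiss, \textit{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{DS1} S.~Datta, L.~Shao, \textit{Winning and nullity of inhomogeneous bad}, arXiv:2504.06795.

\bibitem{DS2} S.~Datta, L.~Shao, \textit{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{Gr} D.~R.~Grayson, \textit{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{GY} L.~Guan, J.~Yu, \textit{Weighted badly approximable vectors and games}, Int. Math. Res. Not. IMRN (2019), no.~3, 810--833; arXiv:1509.08050.

\bibitem{He} D.~Hensley, \textit{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40} (1992), 336--358.

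\bibitem{KL} B.~Klartag, J.~Lehec, \textit{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025); arXiv:2412.15044.

\bibitem{Kl} D.~Kleinbock, \textit{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. \textbf{95} (1998), 107--124.

\bibitem{NS} E.~Nesharim, D.~Simmons, \textit{$\Bad(s,t)$ is hyperplane absolute winning}, Acta Arith. \textbf{164} (2014), 145--152.

\bibitem{PS} Y.~Peres, W.~Schlag, \textit{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem{RS} O.~Regev, N.~Stephens-Davidowitz, \textit{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024), 1--49; numbering as in arXiv:1611.05979.

\bibitem{Sc} W.~M.~Schmidt, \textit{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

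\bibitem{Va} J.~D.~Vaaler, \textit{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{Wu1} C.~Wu, \textit{$\Bad(\rr;\mathbf{s})$ is hyperplane absolute winning}, arXiv:2609.22016.

\bibitem{Wu2} C.~Wu, \textit{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\end{thebibliography}
\end{document}
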